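\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pent}{\operatorname{pent}}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The minimum number of cups and caps]
{The Minimum Number of Cups and Caps in a Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the Ramsey multiplicity of four-point cups and caps in the
Erd\H{o}s--Szekeres theorem. Every generic set of \(2m\) points in the plane
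contains at least \(2\binom m4\) of them, and this bound is attained. In
particular, their minimum density is \(1/8\). The same results hold for
arrangements of pseudolines. We describe all asymptotically extremal
configurations and parametrize their limits by antisymmetric functions from
\([0,1]\) to \([-1,1]\). Our bound is the one predicted by the conjectured
formula for the minimum number of convex pentagons. We do not prove that
conjecture, but we show that the two counting problems differ by one explicit
sum of squares.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The multiplicity problem}
Call a finite planar set \emph{generic} if its points have distinct
\(x\)-coordinates and no three are collinear. A \emph{\(k\)-cup} is a set of
\(k\) of its points on the graph of a convex function, and a \emph{\(k\)-cap}
is a set of \(k\) of its points on the graph of a concave function.
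Erd\H{o}s and Szekeres \cite{ES35} proved that large sets contain long
monotone subsequences, large cups or caps, and large convex polygons. Each of
these theorems raises the question of how many copies of a fixed size must
occur.

For monotone subsequences, the first nontrivial size is three. The minimum
among \(n\) points is
\(\binom{\lfloor n/2\rfloor}3+\binom{\lceil n/2\rceil}3\)
\cite{Mye02}, an analogue of Goodman's theorem on monochromatic triangles
\cite{Goo59}. For convex polygons, the question was asked by Erd\H{o}s and
Guy \cite{EG73}. The case of quadrilaterals is the rectilinear crossing number
problem for complete graphs. For pentagons, \'Abrego conjectured that the
minimum density is \(1/16\) (see \cite{GH+18}). Subercaseaux, Mackey, Heule
and Martins \cite{SMHM23} conjectured the exact minimum
\begin{equation}\label{eq:pentagon-conjecture}
    \binom{\lfloor n/2\rfloor}5+\binom{\lceil n/2\rceil}5
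\end{equation}
and verified it for \(n\le16\). Flag algebras give the lower bound
\(0.0608516\) for the density \cite{GH+18}, and Mackey and Subercaseaux
\cite{MS24} obtained \((5\sqrt5-11)/4\) without computation. See \cite{NCB26}
for recent computational work.

We study the question for cups and caps. The first nontrivial size is four.
Any seven generic points contain a \(4\)-cup or a \(4\)-cap \cite{ES35}, so
by averaging their density is at least \(1/35\). We have not found this case
treated separately in the literature. It is, however, contained in the
pentagon problem: the conjecture \eqref{eq:pentagon-conjecture} predicts at
least \(2\binom m4\) four-point cups and caps among any \(2m\) points (see
Proposition~\ref{prop:recurrence}). We prove this prediction.

The proofs use only the orientations of triples. A \emph{signotope} on
\([n]=\{1,\ldots,n\}\) assigns a sign \(\chi_{ijk}\in\{\pm1\}\) to every
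three-element set \(\{i,j,k\}\) so that, for all \(a<b<c<d\), the sequence
\begin{equation}\label{eq:packet}
    \chi_{abc},\quad\chi_{abd},\quad\chi_{acd},\quad\chi_{bcd}
\end{equation}
changes sign at most once. Signotopes encode marked simple arrangements of
pseudolines \cite{FW01}. A generic point set, numbered from left to right,
defines a signotope in which \(3\)-cups are positive and \(3\)-caps are
negative. Call a four-element set \emph{homogeneous} if \eqref{eq:packet} is
constant, and let \(N(\chi)\) be the number of homogeneous sets. For a point
set, these are exactly the \(4\)-cups and \(4\)-caps.

\subsection{Main results}
Put \(z(n)=\binom{\lfloor n/2\rfloor}4+\binom{\lceil n/2\rceil}4\).

\medskip
\noindent\textbf{Theorem A (Minimum number).}
For every \(n\), some generic set of \(n\) points has exactly \(z(n)\)
four-point cups and caps. Every signotope \(\chi\) on \([n]\) satisfies
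\[
    N(\chi)\ge z(n)\quad\text{if }n=2m,
    \qquad
    N(\chi)\ge z(n)-\tfrac12\tbinom m2\quad\text{if }n=2m+1.
\]
In particular, the minimum of \(N(\chi)/\binom n4\) tends to \(1/8\), both
for point sets and for signotopes. See Proposition~\ref{prop:construction},
Theorem~\ref{thm:even} and Corollary~\ref{cor:odd}.

\medskip
For odd \(n\) we do not determine the exact minimum.

The extremal configurations are far from unique. Given
\(\sigma\in\{\pm1\}^n\), place points with \(x\)-coordinates
\(1,n,2,n-1,\ldots\), in this order. Put the point with coordinate \(k\) far
above all earlier points if \(\sigma_k=1\), and far below them if
\(\sigma_k=-1\). We call the resulting signotope \(\chi^\sigma\)
\emph{layered} (see Section~\ref{subsec:insertion}). A sequence of sign
vectors, with \(n\to\infty\), is \emph{balanced} if
\[
    \max_{1\le r\le n/2}\,\Bigl|\sum_{k=r}^{n+1-r}\sigma_k\Bigr|=o(n).
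\]

\medskip
\noindent\textbf{Theorem B (Stability).}
A sequence of signotopes \(\chi\) on \([n]\), with \(n\to\infty\), satisfies
\(N(\chi)/\binom n4\to1/8\) if and only if there is a balanced sequence
\(\sigma\) such that \(\chi\) and \(\chi^\sigma\) differ on \(o(n^3)\)
triples. See Theorem~\ref{thm:stability}.

\medskip
As for permutations \cite{HK+13} and order types \cite{GH+18}, say that a
sequence of signotopes with \(n\to\infty\) \emph{converges} if, for every
\(k\), the law of the signotope induced on a uniform \(k\)-element subset
converges. Its limit is the family of limiting laws. We give the set of limits
the product topology, and call a limit \emph{extremal} if its four-element
sample is homogeneous with probability \(1/8\).

A measurable function \(g:[0,1]\to[-1,1]\) defines sampling laws \(\mu_k^g\)
as follows. Choose \(k\) independent uniform \(x\)-coordinates \(t_i\in[0,1]\)
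and, given these, independent signs with means \(g(t_i)\). Place the points
in order of increasing \(\min(t_i,1-t_i)\), each far above or far below the
earlier ones according to its sign.

\medskip
\noindent\textbf{Corollary C (Extremal limits).}
The map \(g\mapsto(\mu_k^g)_{k\ge1}\) is a homeomorphism from
\[
    \mathcal A=\{g\in L^\infty[0,1]:\ |g|\le1,\ g(1-t)=-g(t)\},
\]
with the weak-\(*\) topology, onto the space of extremal limits. See
Section~\ref{subsec:limits}.

\medskip
We now return to pentagons. For a generic set \(P\) of \(n\) points with
signotope \(\chi\), let \(\pent(P)\) count its convex pentagons, and set
\[
    \beta_i=\sum_{j,k:\,i<j<k}\chi_{ijk}-\sum_{j,k:\,j<k<i}\chi_{jki}.
\]

\medskip
\noindent\textbf{Theorem D (Convex pentagons).}
Uniformly over generic sets of \(n\) points,
\begin{equation}\label{eq:pentagon-identity}
    \frac{\pent(P)}{\binom n5}-\frac1{16}
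    =\frac52\left(\frac{N(\chi)}{\binom n4}-\frac18\right)
      -\frac{15}{n^5}\sum_{i=1}^n\beta_i^2+O\!\left(\frac1n\right).
\end{equation}
Consequently, \'Abrego's bound holds for every sequence of point sets with
\(\sum_i\beta_i^2=o(n^5)\). If \(N(\chi)/\binom n4\to1/8\), then the pentagon
density tends to \(1/16\). See Section~\ref{subsec:pentagon-identity}.

\medskip
By \eqref{eq:pentagon-identity}, the flag algebra bound of \cite{GH+18} gives
the lower bound \(0.1243\) for the density of cups and caps in point sets.
\'Abrego's conjecture asks for a strengthening of Theorem~A by the sum of
squares in \eqref{eq:pentagon-identity}. We have not proved this
strengthening.

\subsection{Proof strategy}
For the line through two points \(i<j\), let \(L\), \(M\) and \(R\) be the
number of points above it minus the number below it, counted to the left of
\(i\), between \(i\) and \(j\), and to the right of \(j\), respectively. Up to
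an explicit constant, \(8N(\chi)\) is the sum of \(M^2+(L+R)^2\) over all
pairs. This parallels the formula of \cite{LVWW04,AF05}, which expresses the
number of convex quadrilaterals through \((L+M+R)^2\).

As a line rotates about \(i\), the quantity \(M+R\) runs through a list of
values that does not depend on the configuration. The same holds for \(L+M\)
and rotation about \(j\). We combine this with the inequality
\[
    2M^2+2(L+R)^2\ \ge\ (|M+R|-|L|)_+^2+(|L+M|-|R|)_+^2 .
\]
Replacing \(|L|\) and \(|R|\) by their largest possible values and summing
gives the density \(1/8\). The cases of equality give the structure theorem.

The exact bound needs a correction of order \(n^2\). We obtain it from a
telescoping identity along each rotation and from the parity of the counts.
After this correction a few pairs may violate the pointwise inequality, and we
compensate for them using pairs that contain the leftmost or the rightmost
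point.

\subsection{Organization}
Section~\ref{sec:counts} contains the counting identities and the
construction. Section~\ref{sec:lower} proves the lower bounds,
Section~\ref{sec:extremal} describes the extremal configurations, and
Section~\ref{sec:pentagons} treats pentagons.

\subsection{Statement on AI use}
This paper was written by an AI system. No computer calculation enters the
proofs.

\subsection*{Conventions}
The subscripts of \(\chi\) are unordered, and a pair \((i,j)\) always has
\(i<j\). We write \(x_+=\max(x,0)\) and set \(\sgn0=0\). We omit the
subscripts of quantities attached to a pair when the pair is clear.

\section{Side counts, rotations, and layered signotopes}\label{sec:counts}

\subsection{Side counts}
Fix a signotope \(\chi\) on \([n]\). For distinct \(i,j,k\), put
\(\eps_{ij}(k)=-\chi_{ijk}\) if \(k\) lies between \(i\) and \(j\), and
\(\eps_{ij}(k)=\chi_{ijk}\) otherwise. In a point set, \(\eps_{ij}(k)=1\)
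means that \(k\) is above the line through \(i\) and \(j\). For a pair
\((i,j)\), define
\[
    L_{ij}=\sum_{k<i}\eps_{ij}(k),\qquad
    M_{ij}=\sum_{i<k<j}\eps_{ij}(k),\qquad
    R_{ij}=\sum_{k>j}\eps_{ij}(k),
\]
and
\begin{equation}\label{eq:HKUV}
    H=L+M+R,\qquad K=M-L-R,\qquad U=M+R,\qquad V=L+M.
\end{equation}
Thus \(H^2+K^2=2M^2+2(L+R)^2\) and \(K_{ij}=-\sum_k\chi_{ijk}\).

Two symmetries preserve \(N(\chi)\). Negating \(\chi\) negates all these
counts. The reflection \(k\mapsto n+1-k\) exchanges \(L\) with \(R\) and
\(U\) with \(V\).

\begin{lemma}[Sum of squares]\label{lem:squares}
We have
\[
    \sum_{i<j}(H_{ij}^2+K_{ij}^2)=16N(\chi)+n(n-1)(n-2).
\]
\end{lemma}
\begin{proof}
Expand \(\sum_{i<j}[M_{ij}^2+(L_{ij}+R_{ij})^2]\). The diagonal terms
contribute \((n-2)\binom n2\). Fix \(a<b<c<d\), and denote the sequence
\eqref{eq:packet} by \(\chi_1,\ldots,\chi_4\). The cross terms involving these
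four elements come from the pairs \((a,b)\), \((a,d)\), \((c,d)\) and
\((b,c)\). Their sum is
\[
    2(\chi_1\chi_2+\chi_2\chi_3+\chi_3\chi_4+\chi_4\chi_1).
\]
This equals \(8\) if the sequence is constant and \(0\) if it changes sign
once.
\end{proof}

\subsection{Rotation paths}
The next lemma records the order in which a line rotating about \(i\) meets
the other points. This order is the local sequence of Goodman and Pollack
\cite{GP84}; see also \cite{FW01}.

\begin{lemma}[The path of an element]\label{lem:path}
For each \(i\), there is a lattice path from \((1-i,n-i)\) to \((i-1,i-n)\)
with one step for each \(j\ne i\), which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If \(j<i\), the step of \(j\) is \((2,0)\) and has midpoint
\((V_{ji},R_{ji})\). If \(j>i\), it is \((0,-2)\) and has midpoint
\((L_{ij},U_{ij})\).
\item For \(j<k\), the step of \(j\) precedes that of \(k\) if and only if
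\(\chi_{ijk}=1\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(j<k\) different from \(i\), write \(j\prec k\) if \(\chi_{ijk}=1\) and
\(k\prec j\) otherwise. A cycle on \(j<k<l\) would mean that
\(\chi_{ijk}=\chi_{ikl}\ne\chi_{ijl}\). In the sequence \eqref{eq:packet} of
\(\{i,j,k,l\}\), the term \(\chi_{ijl}\) stands between the other two, so this
would give two sign changes. Hence \(\prec\) is a linear order.

By the definition of \(\eps\), for \(k>i\) we have \(\eps_{ij}(k)=1\) exactly
when \(j\prec k\), and for \(k<i\) we have \(\eps_{ij}(k)=1\) exactly when
\(k\prec j\). Take the steps in the order \(\prec\). The midpoint of the step
of \(j\) then has coordinates \(\sum_{k<i,\,k\ne j}\eps_{ij}(k)\) and
\(\sum_{k>i,\,k\ne j}\eps_{ij}(k)\), which proves (i).
\end{proof}

We use two consequences. First, for fixed \(i\), the numbers \(U_{ij}\) take
each of the values \(n-i-1,n-i-3,\ldots,-(n-i-1)\) once. For fixed \(j\), the
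numbers \(V_{ij}\) take each of the values \(j-2,j-4,\ldots,-(j-2)\) once. Put
\begin{equation}\label{eq:XY}
    X_{ij}=\bigl(|U_{ij}|-(i-1)\bigr)_+,\qquad
    Y_{ij}=\bigl(|V_{ij}|-(n-j)\bigr)_+ .
\end{equation}
For fixed \(i\), the nonzero values of \(X_{ij}\) are therefore the positive
terms of the sequence \(n-2i,n-2i-2,\ldots\), each taken twice. The reflected
statement holds for \(Y\). In particular, \(\sum_{i<j}[f(X_{ij})+f(Y_{ij})]\)
does not depend on \(\chi\), for any function \(f\).

Second, let \(i<j<k\) and compare the steps of \(i\) and \(k\) on the path of
\(j\). Both coordinates are monotone along the path, so
\begin{equation}\label{eq:comparison}
    \chi_{ijk}\,(L_{jk}-V_{ij})\ge1,\qquad
    \chi_{ijk}\,(R_{ij}-U_{jk})\ge1.
\end{equation}

\begin{lemma}[A telescoping identity]\label{lem:telescoping}
If \(n=2m\), then
\[
    \sum_{i<j}\bigl(3|H_{ij}|+K_{ij}\sgn H_{ij}+2\cdot\ind_{\{H_{ij}=0\}}\bigr)
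    =2(n-1)m^2.
\]
\end{lemma}
\begin{proof}
Follow the function \(\Phi(x,y)=|x+y|(x-y)/4\) along the path of \(i\). The
sum \(x+y\) is odd at the vertices of the path, and equals the even number
\(H\) at the midpoint of a step.

If \(H\ne0\), then \(\Phi=(x^2-y^2)\sgn H/4\) at both ends of the step. Thus
\(\Phi\) changes by \(V\sgn H\) along a horizontal step and by \(U\sgn H\)
along a vertical step. If \(H=0\), then \(|x+y|=1\) at both ends, and \(\Phi\)
increases by \(1/2\). The total change along the path is
\((n-1)|n+1-2i|/2\).

Each pair gives one horizontal and one vertical step, so summing over \(i\)
yields
\[
    \sum_{i<j}\bigl((U_{ij}+V_{ij})\sgn H_{ij}+\ind_{\{H_{ij}=0\}}\bigr)
    =(n-1)m^2 .
\]
It remains to use \(2(U+V)=3H+K\).
\end{proof}

\subsection{Insertion and layered signotopes}\label{subsec:insertion}
Choose a gap in the ordered ground set of a signotope, possibly at one end,
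and a sign \(\eta\). To \emph{insert} a new element \(c\) in this gap, give
every triple containing \(c\) the sign \(\eta\) if \(c\) is its first or last
element, and the sign \(-\eta\) otherwise. According to the position of \(c\)
in a four-element set, the sequence \eqref{eq:packet} is
\begin{equation}\label{eq:insertion}
    (\eta,\eta,\eta,*),\quad(-\eta,-\eta,*,\eta),\quad
    (\eta,*,-\eta,-\eta),\quad(*,\eta,\eta,\eta),
\end{equation}
where \(*\) is the sign of the other three elements. Hence the result is a
signotope. For a point set, insertion amounts to placing \(c\) sufficiently
high if \(\eta=1\) and sufficiently low if \(\eta=-1\). The layered signotope
\(\chi^\sigma\) is obtained by inserting \(1,n,2,n-1,\ldots\) in this order,
with the signs prescribed by \(\sigma\).

By \eqref{eq:insertion}, the homogeneous sets containing \(c\) correspond to
the triples of sign \(\eta\) that lie entirely on one side of the gap. A
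\emph{double insertion} inserts \(c\) with sign \(\eta\), and then \(c'\)
immediately to the right of \(c\) with sign \(-\eta\). No homogeneous set
contains both new elements, because a triple ending at \(c\) has sign
\(\eta\). If the gap has \(\ell\) elements on its left and \(r\) on its right,
a double insertion therefore increases \(N\) by exactly
\begin{equation}\label{eq:double-insertion}
    \binom\ell3+\binom r3 .
\end{equation}

\begin{proposition}[Construction]\label{prop:construction}
If \(\sigma_{n+1-k}=-\sigma_k\) for all \(k\le n/2\), then
\(N(\chi^\sigma)=z(n)\).
\end{proposition}
\begin{proof}
Let \(m=\lfloor n/2\rfloor\). By \eqref{eq:double-insertion}, the first \(m\)
double insertions create \(2\sum_{\ell<m}\binom\ell3=2\binom m4\) homogeneous
sets. If \(n\) is odd, reflection matches the triples to the left of the
middle element with those to its right and reverses their signs. The last
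insertion thus creates \(\binom m3\) more, and
\(2\binom m4+\binom m3=z(n)\).
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{A pointwise inequality}
We begin with the inequality that gives the asymptotic bound.

\begin{lemma}[Pair inequality]\label{lem:real}
Let \(L,M,R\) be real numbers, and let \(a\ge|L|\) and \(b\ge|R|\). Define
\(H,K,U,V\) by \eqref{eq:HKUV}, and put \(X=(|U|-a)_+\) and
\(Y=(|V|-b)_+\). Then
\[
    \Delta:=H^2+K^2-X^2-Y^2\ge0 .
\]
If \(a,b>0\) and \(\Delta=0\), then \(K=0\) and one of the following holds:
\[
    M=0,\qquad L=-a\sgn M,\qquad R=-b\sgn M.
\]
\end{lemma}
\begin{proof}
Since \(H=U+L=V+R\), we have \(X,Y\le|H|\). If \(XY=0\), then
\(\Delta\ge K^2\). In this case \(\Delta=0\) forces \(K=0\), hence \(H=2M\),
and \(\max(X,Y)=|H|\). If \(X=|H|>0\), then \(|H-L|=|H|+a\), so
\(L=-a\sgn M\). The case \(Y=|H|>0\) is symmetric.

Now let \(X,Y>0\). Changing all signs if necessary, assume that \(H>0\). Then
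\(U>|L|\) and \(V>|R|\). Put \(\bar X=U-|L|\ge X\) and \(\bar Y=V-|R|\ge Y\).
If \(L<0\), then
\begin{equation}\label{eq:negative-case}
    K-\bar Y=-2L-R+|R|\ge2|L|,
\end{equation}
so \(K>Y\) and \(\Delta>0\). The same holds if \(R<0\). If \(L,R\ge0\), then
\(\bar X=K+2R\) and \(\bar Y=K+2L\), whence
\begin{equation}\label{eq:positive-case}
    \bar X+\bar Y=H+K,\qquad \bar X^2+\bar Y^2=H^2+K^2-8LR.
\end{equation}
Thus \(\Delta\ge0\), and equality requires \(L=a\), \(R=b\) and \(LR=0\). This
is impossible when \(a,b>0\).
\end{proof}

Apply the lemma to a pair \((i,j)\) with \(a=i-1\) and \(b=n-j\), so that
\(X\) and \(Y\) are given by \eqref{eq:XY}. We have
\[
    \sum_{i<j}X_{ij}^2=\sum_{i<j}Y_{ij}^2
    =\sum_{i\le n/2}\frac{(n-2i)^3}3+O(n^3)=\frac{n^4}{24}+O(n^3).
\]
Together with Lemma~\ref{lem:squares}, this gives
\begin{equation}\label{eq:asymptotic}
    0\le\sum_{i<j}\Delta_{ij}
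    =16\left(N(\chi)-\frac18\binom n4\right)+O(n^3).
\end{equation}

\subsection{An integer refinement}
In this subsection and the next, \(n=2m\). Then \(H,K,X,Y\) are even for every
pair. Define an increasing function on the nonnegative even integers by
\[
    \phi(0)=0,\qquad \phi(x)=x^2+6x-4\quad(x\ge2).
\]
To each pair attach the numbers
\[
    \theta=K^2+2K\sgn H,\qquad
    s=\phi(|H|)+\theta-\phi(X)-\phi(Y).
\]
Since \(K\) is even, \(\theta\ge0\). Both \(\theta\) and \(s\) are preserved
by the two symmetries of Section~\ref{sec:counts}. We call \(s\) the
\emph{surplus} of the pair.

\begin{lemma}[Total surplus]\label{lem:total}
We have \(\sum_{i<j}s_{ij}=16\bigl(N(\chi)-2\binom m4\bigr)\).
\end{lemma}
\begin{proof}
Write \(\phi(|H|)=H^2+6|H|-4+4\cdot\ind_{\{H=0\}}\).
Lemmas~\ref{lem:squares} and~\ref{lem:telescoping} give
\begin{align*}
    \sum_{i<j}\bigl(\phi(|H_{ij}|)+\theta_{ij}\bigr)
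    &=16N(\chi)+n(n-1)(n-2)+4(n-1)m^2-4\binom n2\\
    &=16N(\chi)+8m(m-1)(2m-1).
\end{align*}
For \(1\le d<m\), each of \(X\) and \(Y\) takes the value \(2d\) exactly
\(2(m-d)\) times. Hence
\[
    \sum_{i<j}\bigl(\phi(X_{ij})+\phi(Y_{ij})\bigr)
    =16\sum_{d=1}^{m-1}(m-d)(d^2+3d-1)=\frac43m^2(m-1)(m+7).
\]
The difference is \(16N(\chi)-\frac43m(m-1)(m-2)(m-3)\).
\end{proof}

Call a pair \((i,j)\) \emph{double} if \(X_{ij}>0\) and \(Y_{ij}>0\). Such a
pair has \(i<m\), \(j>m+1\) and \(H_{ij}\ne0\). Call it \emph{bad} if, in
addition,
\[
    \eps_{ij}(k)=\sgn H_{ij}\qquad\text{for all }k<i\text{ and all }k>j.
\]

\begin{lemma}[Surplus of a pair]\label{lem:surplus}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a pair is not double, then \(s\ge\theta\).
\item If it is double but not bad, then \(s\ge12\).
\item If it is bad, then \(s\ge4-4\min(X,Y)\).
\end{enumerate}
\end{lemma}
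\begin{proof}
Part (i) follows from \(X,Y\le|H|\). For a double pair, assume that \(H>0\),
and define \(\bar X\) and \(\bar Y\) as in the proof of Lemma~\ref{lem:real}.
These numbers are even and positive. If \(L<0\), then \(K\ge\bar Y+2\) by
\eqref{eq:negative-case}. Thus
\[
    \theta\ge(\bar Y+2)(\bar Y+4)=\phi(\bar Y)+12,
\]
and \(s\ge12\) because \(X\le H\). The case \(R<0\) is symmetric.

If \(L,R\ge0\), then \eqref{eq:positive-case} gives
\[
    \phi(H)+\theta-\phi(\bar X)-\phi(\bar Y)=8LR-4K+4
    \ge4-4\min(\bar X,\bar Y).
\]
For a bad pair, \(X=\bar X\) and \(Y=\bar Y\), which proves (iii). Otherwise
we may assume that \(L<i-1\). Then \(2\le X\le\bar X-2\), so
\(\phi(\bar X)-\phi(X)\ge4\bar X+8\), and again \(s\ge12\).
\end{proof}

Only bad pairs can have negative surplus. The next lemma compensates for those
that do not start at \(1\).

\begin{lemma}[Bad pairs with a common left end]\label{lem:compensation}
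Let \(i\ge2\), and let \((i,j)\) be bad. Then
\begin{equation}\label{eq:compensation}
    \sgn H_{1i}=\sgn H_{ij},\qquad
    K_{1i}\sgn H_{1i}\le-(X_{ij}+2),\qquad
    s_{1i}\ge X_{ij}(X_{ij}+2).
\end{equation}
Moreover, the surpluses of \((1,i)\) and of all bad pairs with left end \(i\)
have a nonnegative sum.
\end{lemma}
\begin{proof}
Assume that \(H_{ij}>0\). Then \(U_{ij}=i-1+X_{ij}\) and
\(\chi_{1ij}=\eps_{ij}(1)=1\). By \eqref{eq:comparison},
\(R_{1i}\ge i+X_{ij}\). Since \(L_{1i}=0\) and \(|M_{1i}|\le i-2\), it follows
that \(H_{1i}>0\) and \(K_{1i}\le-(X_{ij}+2)\). The pair \((1,i)\) is not
double, because \(i<m\). Hence
\(s_{1i}\ge\theta_{1i}\ge X_{ij}(X_{ij}+2)\).

By the first relation in \eqref{eq:compensation}, the numbers \(U_{ij}\) of
all bad pairs with left end \(i\) have the same sign. These numbers are
distinct, so the corresponding values \(X_{ij}\) are distinct too. If \(x\) is
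the largest of them, Lemma~\ref{lem:surplus}(iii) shows that the total surplus
of these pairs is at least
\[
    -4(2+4+\cdots+x)=-x(x+2)\ge-s_{1i}. \qedhere
\]
\end{proof}

\subsection{The exact bound}

\begin{theorem}[Even order]\label{thm:even}
Every signotope on \([2m]\) satisfies \(N(\chi)\ge2\binom m4\).
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:total}, the total surplus is a multiple of \(16\). It
suffices to show that it is at least \(-4\).

For \(2\le j\le n-1\), let \(\mathcal G_j\) consist of \((1,j)\), \((j,n)\)
and all bad pairs with left end \(j\). These groups are disjoint, and they
contain every bad pair other than \((1,n)\).

Each group has nonnegative total surplus. For \(j\le m\), the pair \((1,j)\)
is not bad, and the claim follows from Lemma~\ref{lem:compensation}. For
\(j>m\), the only pair in \(\mathcal G_j\) that can be bad is \((1,j)\). If it
is bad, the reflection of \eqref{eq:compensation} gives
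\(s_{jn}\ge Y_{1j}(Y_{1j}+2)\ge4Y_{1j}\ge-s_{1j}\).

We are done unless \((1,n)\) is bad. In that case, assume that
\(h:=H_{1n}>0\). Then \(X_{1n}=Y_{1n}=h\), so \(s_{1n}\ge4-4h\). Along the
path of \(1\), the numbers \(H_{1j}=U_{1j}\) decrease in steps of two. There
are therefore \(h/2-1\) elements \(j\) with \(0<H_{1j}<h\), and each of them
satisfies \(\chi_{1jn}=-1\) by Lemma~\ref{lem:path}(ii). We show that
\(\mathcal G_j\) has surplus at least \(8\) for each such \(j\). The total
surplus is then at least \(4-4h+8(h/2-1)=-4\).

The pair \((1,j)\) is not bad, since \(\eps_{1j}(n)=-1\) and \(H_{1j}>0\). If
\((j,n)\) were bad, then \(\sgn H_{jn}=\eps_{jn}(1)=-1\), contrary to the
first relation in \eqref{eq:compensation}. By Lemma~\ref{lem:surplus}, both
pairs thus satisfy \(s\ge\min(\theta,12)\). Put
\[
    p=M_{1j}-L_{jn},\qquad q=M_{jn}-R_{1j}.
\]
By \eqref{eq:comparison}, \(p,q\ge1\). Since \(L_{1j}=R_{jn}=0\), we have
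\[
    K_{1j}+K_{jn}=p+q,\qquad H_{1j}-H_{jn}=p-q.
\]

Suppose that \(K_{1j}\ge2\). Then \(\theta_{1j}\ge8\), and
\eqref{eq:compensation} shows that no bad pair has left end \(j\). So
\(\mathcal G_j\) has surplus at least \(8\).

Suppose instead that \(K_{1j}\le0\). Then either \(K_{jn}\ge4\), or
\(K_{jn}=2\) and \(p=q=1\). In the second case \(H_{jn}=H_{1j}>0\). In both
cases \(\theta_{jn}\ge8\), and hence \(s_{jn}\ge8\). The other pairs of
\(\mathcal G_j\) are \((1,j)\), which is not bad, and the bad pairs with left
end \(j\). Their total surplus is nonnegative by Lemmas~\ref{lem:surplus}
and~\ref{lem:compensation}.
\end{proof}

\begin{corollary}[Odd order]\label{cor:odd}
Every signotope on \([2m+1]\) satisfies
\(N(\chi)\ge z(2m+1)-\frac12\binom m2\).
\end{corollary}
\begin{proof}
Insert an element between \(m\) and \(m+1\). The two choices of sign together
create \(\binom m3+\binom{m+1}3\) homogeneous sets, so one choice creates at
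most \(\binom m3+\frac12\binom m2\). By Theorem~\ref{thm:even},
\[
    N(\chi)\ge2\binom{m+1}4-\binom m3-\frac12\binom m2
    =z(2m+1)-\frac12\binom m2 . \qedhere
\]
\end{proof}

This completes the proof of Theorem~A.

\section{Extremal configurations and their limits}\label{sec:extremal}

Throughout this section \(n\to\infty\). \emph{Almost all} pairs means all but
\(o(n^2)\) pairs, and almost all triples means all but \(o(n^3)\) triples. The
\emph{depth} of \(k\in[n]\) is \(\delta_k=\min(k-1,n-k)\). Almost all pairs
and triples have distinct depths. For \(t\in[0,1]\), write
\(\delta(t)=\min(t,1-t)\). If \(t,t'\) are independent and uniform, then
\begin{equation}\label{eq:depth-variance}
    \E\bigl(\delta(t)-\delta(t')\bigr)^2=\frac1{24}.
\end{equation}

\subsection{Side counts near the minimum}
Put \(\tau_{ij}=1\) if \(M_{ij}\le0\), and \(\tau_{ij}=-1\) otherwise.

\begin{lemma}[Rigidity of the side counts]\label{lem:rigidity}
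Suppose that \(N(\chi)/\binom n4\to1/8\). Then, for almost all pairs and up to
errors \(o(n)\),
\begin{equation}\label{eq:rigidity}
    (L_{ij},M_{ij},R_{ij})=
    \begin{cases}
      \tau_{ij}\,(\delta_i,\ \delta_i-\delta_j,\ -\delta_j)
         &\text{if }\delta_i<\delta_j,\\
      \tau_{ij}\,(-\delta_i,\ \delta_j-\delta_i,\ \delta_j)
         &\text{if }\delta_i>\delta_j.
    \end{cases}
\end{equation}
In particular, \(\sum_{i<j}K_{ij}^2=o(n^4)\).
\end{lemma}
\begin{proof}
Choose a pair \((i,j)\) uniformly, and let \((t,t',L,M,R)\) be a subsequential
limit in distribution of \((i,j,L_{ij},M_{ij},R_{ij})/n\). Then \((t,t')\) is
uniform on \(\{0<t<t'<1\}\), and
\[
    |L|\le t,\qquad |M|\le t'-t,\qquad |R|\le1-t'.
\]
By \eqref{eq:asymptotic}, equality holds almost surely in
Lemma~\ref{lem:real} with \(a=t\) and \(b=1-t'\). Hence \(M=L+R\).

If \(M\ne0\) and \(L=-t\sgn M\), then \(R=(t+|M|)\sgn M\). The bounds on \(M\)
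and \(R\) give \(t+|M|\le\min(t',1-t')\). Thus \(\delta(t)=t\) and
\(|M|\le\delta(t')-\delta(t)\). If \(M\ne0\) and \(R=-(1-t')\sgn M\), the
reflected argument gives \(|M|\le\delta(t)-\delta(t')\). So in all cases
\(|M|\le|\delta(t)-\delta(t')|\).

On the other hand, Lemma~\ref{lem:squares} gives \(\E(H^2+K^2)=1/6\), that is,
\(\E M^2=1/24\). By \eqref{eq:depth-variance}, we conclude that
\(|M|=|\delta(t)-\delta(t')|>0\) almost surely. The two cases above now give
the two lines of \eqref{eq:rigidity} in the limit. The sign of \(M\) and the
order of the two depths are almost surely continuous functions of the limit
vector. Since the subsequential limit was arbitrary, the error in
\eqref{eq:rigidity}, divided by \(n\), tends to zero in probability.
\end{proof}

For \(\sigma\in\{\pm1\}^n\), let \(S_c\) be the sum of \(\sigma_k\) over the
elements \(k\) that are inserted after \(c\) in the construction of
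\(\chi^\sigma\). A sequence of sign vectors is balanced exactly when
\(\max_c|S_c|=o(n)\).

\begin{lemma}[Side counts of layered signotopes]\label{lem:layered}
Consider a pair \((i,j)\) in \(\chi^\sigma\), and let \(c\) be the one of its
two elements that is inserted later. Up to errors \(O(1)\), the numbers
\(M_{ij}\) and \(L_{ij}+R_{ij}\) are, in some order,
\[
    -\sigma_c|\delta_i-\delta_j|\qquad\text{and}\qquad
    -\sigma_c|\delta_i-\delta_j|+S_c .
\]
\end{lemma}
\begin{proof}
We treat the case \(c=j\); the other is its mirror image. The elements \(k\)
inserted after \(j\) satisfy \(\eps_{ij}(k)=\sigma_k\). They form an interval
that lies either between \(i\) and \(j\) or to the right of \(j\).

The elements \(k\) inserted before \(j\) satisfy \(\eps_{ij}(k)=\sigma_j\) if
\(k<i\), and \(\eps_{ij}(k)=-\sigma_j\) if \(k>i\). Up to \(O(1)\), there are
\(\delta_i\) of them to the left of \(i\), \(\delta_j-\delta_i\) between \(i\)
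and \(j\), and \(\delta_j\) to the right of \(j\).
\end{proof}

\subsection{Stability}

\begin{theorem}[Structure of asymptotic minimizers]\label{thm:stability}
We have \(N(\chi)/\binom n4\to1/8\) if and only if \(\chi\) agrees with
\(\chi^\sigma\) on almost all triples for some balanced sequence \(\sigma\).
\end{theorem}
\begin{proof}
If \(\sigma\) is balanced, Lemmas~\ref{lem:squares} and~\ref{lem:layered} and
\eqref{eq:depth-variance} give
\[
    16N(\chi^\sigma)=4\sum_{i<j}(\delta_i-\delta_j)^2+o(n^4)
    =\frac{n^4}{12}+o(n^4).
\]
Changing \(o(n^3)\) triples changes \(N\) by \(o(n^4)\). This proves one
implication.

Conversely, assume that the density tends to \(1/8\), and consider triples
\(i<j<k\). If \(k\) is the deepest element, then \(\delta_j=j-1\), and
\eqref{eq:rigidity} gives \(L_{jk}=\tau_{jk}(j-1)+o(n)\). Almost all terms of
the sum \(L_{jk}\) therefore equal \(\tau_{jk}\). Using also the reflected
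argument, we find that for almost all triples
\begin{equation}\label{eq:end-deepest}
    \chi_{ijk}=\tau_{jk}\ \text{ if \(k\) is deepest},\qquad
    \chi_{ijk}=\tau_{ij}\ \text{ if \(i\) is deepest}.
\end{equation}
If \(j\) is deepest, then \eqref{eq:rigidity} gives
\[
    R_{ij}=-\tau_{ij}\delta_j+o(n),\qquad
    |U_{jk}|=\delta_j-2\min(\delta_k,\delta_j-\delta_k)+o(n).
\]
For almost all such triples, \(R_{ij}-U_{jk}\) thus has the sign of
\(-\tau_{ij}\). By \eqref{eq:comparison}, and again by reflection, almost all
triples satisfy
\begin{equation}\label{eq:middle-deepest}
    \chi_{ijk}=-\tau_{ij}=-\tau_{jk}\ \text{ if \(j\) is deepest}.
\end{equation}

There are \(\delta_j\) elements of depth less than \(\delta_j\) on each side
of \(j\). For \(1<j<n\), let \(\lambda_j\) be the average of \(\tau_{ij}\)
over those on the left, and \(\rho_j\) the average of \(\tau_{jk}\) over those
on the right. By \eqref{eq:middle-deepest},
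\[
    \sum_j\delta_j^2(1-\lambda_j\rho_j)=o(n^3).
\]
Choose \(\sigma_j\in\{\pm1\}\) with \(\sigma_j(\lambda_j+\rho_j)\ge0\), and
choose \(\sigma_1\) and \(\sigma_n\) arbitrarily. The number of pairs with
deeper element \(j\) and \(\tau\ne\sigma_j\) is
\[
    \delta_j\Bigl(1-\tfrac12|\lambda_j+\rho_j|\Bigr)
    \le\delta_j(1-\lambda_j\rho_j).
\]
By the Cauchy--Schwarz inequality, the sum of these numbers is \(o(n^2)\).
Hence \eqref{eq:end-deepest} and \eqref{eq:middle-deepest} say that
\(\chi=\chi^\sigma\) on almost all triples.

It remains to show that \(\sigma\) is balanced. By Lemma~\ref{lem:rigidity},
\(\sum_{i<j}|K_{ij}|=o(n^3)\) for \(\chi\), and hence also for
\(\chi^\sigma\). Let \(c(r)\) be the element inserted at step \(r\).
Lemma~\ref{lem:layered} now gives
\[
    \sum_{r=1}^n(r-1)\,|S_{c(r)}|=o(n^3).
\]
Since \(S_{c(r)}\) changes by one at each step and \(S_{c(n)}=0\), this forces
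\(\max_c|S_c|=o(n)\).
\end{proof}

\subsection{The space of extremal limits}\label{subsec:limits}

\begin{proof}[Proof of Corollary~C]
Each probability under \(\mu_k^g\) is a finite sum of integrals of the form
\[
    \int_{[0,1]^k}\Theta(t_1,\ldots,t_k)\prod_{i\in I}g(t_i)\,dt,
    \qquad I\subseteq[k],
\]
with \(\Theta\) bounded and independent of \(g\). Approximating \(\Theta\) in
\(L^1\) by sums of product functions shows that \(g\mapsto\mu_k^g\) is
weak-\(*\) continuous on the unit ball of \(L^\infty\). This ball is compact
and metrizable.

For \(\sigma\in\{\pm1\}^n\), let \(g_\sigma\) equal \(\sigma_j\) on
\(((j-1)/n,j/n]\). Sample \(k\) points from \(g_\sigma\). With probability at
least \(1-k^2/n\), no two of them lie in the same interval or in two intervals
exchanged by reflection. On this event they induce the same signotope as the
corresponding elements of \(\chi^\sigma\). So the law of a uniform
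\(k\)-element sample from \(\chi^\sigma\) is within \(O(k^2/n)\) of
\(\mu_k^{g_\sigma}\) in total variation.

A sequence \(\sigma\) is balanced if and only if every weak-\(*\) limit point
\(g\) of \(g_\sigma\) satisfies \(\int_t^{1-t}g=0\) for all \(t\), that is,
\(g\in\mathcal A\). Changing \(o(n^3)\) triples does not affect the limiting
sampling laws. By Theorem~\ref{thm:stability}, every extremal limit therefore
has the form \((\mu_k^g)\) with \(g\in\mathcal A\). Conversely, every
\(g\in\mathcal A\) is a weak-\(*\) limit of functions \(g_\sigma\), so it
defines an extremal limit.

To recover \(g\), take a sample with law \(\mu_k^g\) and a uniform triple
\(i<j<l\) in \([k]\). As \(k\to\infty\), the vector
\((i/k,j/k,l/k,\chi_{ijl})\) converges in law to the sorted \(x\)-coordinates
and the sign of a three-point sample. Given that the largest coordinate is
\(t<1/2\), this sign has mean \(g(t)\). Thus the map is injective on
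\(\mathcal A\). Since \(\mathcal A\) is compact, it is a homeomorphism onto
its image.
\end{proof}

\section{Convex pentagons}\label{sec:pentagons}

In this section \(P\) is a generic set of \(n\) points with signotope
\(\chi\). For a four-point subset \(Q\), let \(w(Q)\) be the product of the
four signs in \eqref{eq:packet}. Then \(w(Q)=1\) if \(Q\) is in convex
position, and \(w(Q)=-1\) otherwise. Five points are in convex position
exactly when all their four-point subsets are.

\subsection{Double insertion and the exact conjecture}

\begin{proposition}[A recurrence]\label{prop:recurrence}
If \(P'\) is obtained from \(P\) by a double insertion, then
\[
    \pent(P')=\pent(P)+N(\chi).
\]
\end{proposition}
\begin{proof}
Let \(c\) and \(c'\) be the new points, with signs \(\eta\) and \(-\eta\). By
\eqref{eq:insertion}, a triple of \(P\) is in convex position with \(c\)
exactly when its sign is \(\eta\). It is in convex position with \(c'\)
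exactly when its sign is \(-\eta\). The convex pentagons with exactly one new
vertex therefore correspond to the homogeneous sets of \(P\).

Among any three points of \(P\), two lie on the same side of the gap. Together
with \(c\) they form a triple of sign \(\eta\), which is not in convex
position with \(c'\). So no convex pentagon contains both new points.
\end{proof}

This explains the prediction mentioned in the introduction. Start from a set
of \(2m\) points with \(N(\chi)=2\binom m4-d\), and perform \(p\) double
insertions in the middle gap. By \eqref{eq:double-insertion}, the number \(d\)
does not change. The resulting set has
\[
    2\binom{m+p}5+\left(\pent(P)-2\binom m5\right)-pd
\]
convex pentagons. A positive \(d\) would thus refute
\eqref{eq:pentagon-conjecture} for large \(p\), and Theorem~\ref{thm:even}
rules this out. The same formula shows that, for even \(n\), all the sets in
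Proposition~\ref{prop:construction} attain \eqref{eq:pentagon-conjecture}.

\subsection{The density identity}\label{subsec:pentagon-identity}

\begin{proof}[Proof of Theorem~D]
The five four-point subsets of a five-point set have \(w\)-sum \(5\), \(1\) or
\(-3\), according as its convex hull has five, four or three vertices. The sum
of \(w(Q)w(Q')\) over the ten pairs of these subsets is then \(10\), \(-2\) or
\(2\), respectively. So \(1+\sum w(Q)+\sum w(Q)w(Q')\) equals \(16\) for a
convex pentagon and vanishes otherwise.

For a triple \(T\), put \(G_T=\sum_{p\notin T}w(T\cup\{p\})\). Summing over
five-point subsets gives
\begin{equation}\label{eq:five-point}
    16\pent(P)=\binom n5+(n-4)\sum_Qw(Q)+\frac12\sum_T\bigl(G_T^2-(n-3)\bigr).
\end{equation}
Quadratic identities of this kind are also the starting point of \cite{MS24}.

Four points in convex position span four lines with the other two points on
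the same side, and two lines that separate them. For four points not in convex
position, there are three lines of each kind. Expanding the squares, as in
\cite{LVWW04,AF05}, we obtain
\begin{equation}\label{eq:four-point}
    \sum_Qw(Q)=\frac12\sum_{i<j}H_{ij}^2-\binom n4+O(n^3).
\end{equation}

Let \(T=\{i,j,k\}\) with \(i<j<k\), and let \(p\notin T\). As in the proof of
Lemma~\ref{lem:path}, we cannot have \(\chi_{ijp}=\chi_{jkp}\ne\chi_{ikp}\).
Hence
\[
    \chi_{ijp}+\chi_{jkp}-\chi_{ikp}
    =\chi_{ijp}\chi_{jkp}\chi_{ikp}=\chi_{ijk}\,w(T\cup\{p\}).
\]
Extend \(K\) by \(K_{ji}=-K_{ij}\) and \(K_{ii}=0\). Since
\(K_{ij}=-\sum_p\chi_{ijp}\) for \(i<j\), summing over \(p\) gives
\[
    K_{ij}+K_{jk}+K_{ki}=-\chi_{ijk}(G_T+1).
\]
Every antisymmetric matrix satisfies
\[
    \sum_{i<j<k}(K_{ij}+K_{jk}+K_{ki})^2
    =n\sum_{i<j}K_{ij}^2-\sum_i\Bigl(\sum_jK_{ij}\Bigr)^2 .
\]
A triple of sign \(\eta\) contributes \(-2\eta\), \(0\) and \(2\eta\) to the
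row sums of its first, middle and last elements. Thus
\(\sum_jK_{ij}=-2\beta_i\), and
\begin{equation}\label{eq:three-point}
    \sum_TG_T^2=n\sum_{i<j}K_{ij}^2-4\sum_i\beta_i^2+O(n^4).
\end{equation}

Substitute \eqref{eq:four-point} and \eqref{eq:three-point} into
\eqref{eq:five-point}, and apply Lemma~\ref{lem:squares}. This gives
\[
    16\pent(P)=8nN(\chi)-4\binom n5-2\sum_i\beta_i^2+O(n^4).
\]
Dividing by \(16\binom n5\) proves \eqref{eq:pentagon-identity}.

The first consequence in Theorem~D now follows from Theorem~A. For the second,
the Cauchy--Schwarz inequality and Lemma~\ref{lem:rigidity} give
\(4\sum_i\beta_i^2\le2n\sum_{i<j}K_{ij}^2=o(n^5)\).
\end{proof}

\end{document}
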